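\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage{enumitem}
\usepackage[boxruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theoremx}{Theorem}
\newtheorem{corollaryx}[theoremx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\rg}{\mathfrak{r}}
\newcommand{\cp}{\mathfrak{k}}
\newcommand{\e}{\epsilon}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\red}{red}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\title{Computing the meridional rank and the meridional subgroups of a link}
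\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give an algorithm which takes a diagram of a link in $S^3$ and returns its meridional rank, the least number of meridians that generate the link group. More generally, given an orientable irreducible $3$-manifold with toroidal boundary and a finite list of peripheral subgroups, it decides whether the fundamental group is generated by one conjugate of each. We also prove that, for a non-split link, the subgroups generated by $k$ meridians fall into finitely many isomorphism classes, and we compute presentations of exactly these groups. In particular, it is decidable whether every $k$ meridians generate a free group. The method is Nielsen reduction on the JSJ tree and in its vertex groups, carried out for all choices of conjugates at once.
\end{abstract}

\maketitle

\section{Introduction}
Nielsen reduction determines the structure of a group acting on a tree from an explicit list of generators. In topology, generators are often prescribed only up to conjugacy. Let $\HH = (H_1, \dots, H_k)$ be a list of subgroups of a group $G$. An \emph{$\HH$-subgroup} of $G$ is a subgroup of the form
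\[
  \gen{g_1H_1g_1^{-1}, \dots, g_kH_kg_k^{-1}}, \qquad g_1, \dots, g_k \in G.
\]
Two problems arise.
\begin{enumerate}
  \item \emph{The generation problem.} Decide whether $G$ is an $\HH$-subgroup, and if so find the $g_i$.
  \item \emph{The recognition problem.} Determine which groups occur as $\HH$-subgroups. In particular, decide whether they are all free.
\end{enumerate}

The classical instance is the group of a link $L \subset S^3$, with each $H_i$ generated by a meridian. The least number of meridians that generate this group is the \emph{meridional rank} $w(L)$. It is at most the bridge number $b(L)$, and Cappell and Shaneson asked whether the two are equal \cite[Problem 1.11]{kirby}. Boileau, Jang and Weidmann \cite[Question 1.8]{bjw} ask further whether, for a hyperbolic knot $K$, fewer than $b(K)$ meridians always generate a free group.

The meridional rank has been determined for various families, including Montesinos links \cite{boileau-zieschang}, torus links \cite{rost-zieschang}, knots whose exterior is a graph manifold \cite{bdjw}, and links with suitable Coxeter quotients \cite{bbk}. For a general link, a search will eventually find a smallest generating set of meridians. The difficulty is to certify that it is smallest, because infinitely many choices of conjugates must be ruled out. We know of no earlier algorithm that does this, even for hyperbolic knots.

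In Section \ref{sec:generation} we prove the following theorem.
\begin{theoremx}\label{thm:rank}
  There is an algorithm that, given a diagram of a link $L \subset S^3$, computes $w(L)$ and a generating set of $w(L)$ meridians.
\end{theoremx}
It follows from a solution to (1) for peripheral subgroups. All $3$-manifolds in this paper are compact and connected, and are given by triangulations.
\begin{theoremx}\label{thm:generation}
  Let $M$ be an orientable irreducible $3$-manifold with non-empty toroidal boundary. Let $\HH$ be a finite list of subgroups of the fundamental groups of its boundary tori. There is an algorithm that, given $M$ and $\HH$, solves the generation problem in $\pi_1(M)$.
\end{theoremx}
In Section \ref{sec:recognition} we solve (2) under the condition
\begin{equation}\label{eq:homology}
  H_1(\partial M; \Z/2) \to H_1(M; \Z/2) \text{ is onto}, \tag{$*$}
\end{equation}
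which holds for the exterior of every link in $S^3$.
\begin{theoremx}\label{thm:list}
  Let $M$ and $\HH$ be as in Theorem \ref{thm:generation}, and suppose $M$ satisfies \eqref{eq:homology}. The $\HH$-subgroups of $\pi_1(M)$ fall into finitely many isomorphism classes. There is an algorithm that, given $M$ and $\HH$, outputs a finite list of finite presentations which represents exactly these classes.
\end{theoremx}
This has the following consequences.
\begin{corollaryx}\label{cor:applications}\leavevmode
  \begin{enumerate}
    \item Given a non-split link and $k \in \N$, one can decide whether every $k$ meridians generate a free group.
    \item The questions of Cappell--Shaneson and of Boileau--Jang--Weidmann can be answered algorithmically for any given hyperbolic knot.
    \item Fix a hyperbolic link $L$ and $k, m \in \N$. There is an upper bound on the degrees of the coverings $p \colon S^3 \to S^3$, branched over $L$ with local degrees at most $m$, for which $w(p^{-1}(L)) \leq k$.
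  \end{enumerate}
\end{corollaryx}

We describe a subgroup by a finite forest of groups, called a \emph{state}, together with a \emph{placement} of its vertex groups in $G$. The algorithm stores only the state. For each reduced state we compute finitely many simpler states, so that every placement either is injective or has the same image as a placement of one of them. The geometric tools are developed in Sections \ref{sec:nielsen} and \ref{sec:pieces}, and the algorithm is given in Section \ref{sec:folding}.

\subsection{Related work}
Our starting point is the algorithm of Markowitz \cite{markowitz}, which makes Weidmann's Nielsen method for trees \cite{weidmann} effective for a given tuple of automorphisms. For a given tuple in a $3$-manifold group, Friedl and Wilton \cite{friedl-wilton} solve the membership problem. They use the version of Stallings' folds \cite{stallings} for graphs of groups due to Kapovich, Weidmann and Myasnikov \cite{kwm}. Three of our five moves are such folds, and we use the subroutines of \cite{friedl-wilton}. Folds over the JSJ decomposition were applied to the meridional rank in \cite{bdjw}.

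Kapovich and Weidmann developed Nielsen reduction for subgroups acting on hyperbolic spaces \cite{kw-free}, and used it to compute the rank of torsion-free word-hyperbolic Kleinian groups \cite{kw-rank}. This is the closest earlier algorithm. It does not apply to link groups, which in general contain $\Z^2$. Proposition \ref{prop:nielsen} is a variant of their dichotomy, proved by minimising the length of a carrier graph as in \cite{white}. We include a proof because we need to control the position of cusps as well as injectivity.

Weidmann and Weller \cite{weidmann-weller} use carrier graphs of groups to prove finiteness theorems for subgroups of Kleinian groups and of locally relatively quasiconvex groups; see also Biringer \cite{biringer}. For hyperbolic $M$, the first assertion of Theorem \ref{thm:list} is close to these results. The new points here are the treatment of arbitrary JSJ decompositions and the algorithms.

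\section{Nielsen reduction}\label{sec:nielsen}
In this section $X$ is a connected $\delta$-hyperbolic graph on which a group $Q$ acts. We write $(x \mid y)_z$ for the Gromov product. We use two standard facts.
\begin{itemize}
  \item \emph{Projection.} Let $Z$ be $\kappa$-quasiconvex. Call $p$ an $\eta$-projection of $x$ if $d(p, Z) \leq \eta$ and $d(x, p) \leq d(x, Z) + \eta$. There is a constant $C$, computable from $\delta$, $\kappa$ and $\eta$, with the following property. If $p$ and $p'$ are $\eta$-projections of $x$ and $x'$, then either $d(p, p') \leq C$ or every geodesic from $x$ to $x'$ passes within $C$ of both $p$ and $p'$.
  \item \emph{Local-to-global.} Let $m \geq 1$, and suppose $(x_{i-1} \mid x_{i+1})_{x_i} \leq C$ for $0 < i < m$. If each $d(x_{i-1}, x_i)$ exceeds a constant computable from $C$ and $\delta$, then $x_0 \neq x_m$.
\end{itemize}

\begin{definition}
  The action is \emph{sharp} if there are functions $\nu, \lambda \colon \N \to \N$ with the following property. If $d(x, y) \geq \lambda(\e)$ and each of $h, h^2, \dots, h^{\nu(\e)}$ moves both $x$ and $y$ by at most $\e$, then $h = 1$.
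\end{definition}

\begin{proposition}\label{prop:nielsen}
  Suppose the action is sharp, with $\nu$ and $\lambda$ computable. Let $R_1, \dots, R_r$ be subgroups of $Q$, possibly trivial, where $r \geq 2$. Let $Z_i$ be a non-empty $\kappa$-quasiconvex set of vertices invariant under $R_i$. Let the abstract free product $R = R_1 * \dots * R_r$ act on $X$ through $Q$. There is a constant $D$, computable from $r, \delta, \kappa, \nu, \lambda$, such that one of the following holds.
  \begin{enumerate}
    \item There are $\gamma_1, \dots, \gamma_r \in R$ such that $R$ is the free product of the groups $\gamma_iR_i\gamma_i^{-1}$, and $d(\gamma_iZ_i, \gamma_jZ_j) \leq D$ for some $i \neq j$.
    \item The sets $\gamma Z_i$, indexed by the pairs $(i, \gamma R_i)$, are pairwise disjoint. In particular, $R \to Q$ is injective.
  \end{enumerate}
\end{proposition}
\begin{proof}
  A \emph{network} consists of the following data:
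  \begin{itemize}
    \item elements $\gamma_i \in R$ such that $R$ is the free product of the $\gamma_iR_i\gamma_i^{-1}$;
    \item a finite tree $Y$ with $r$ marked vertices, whose other vertices have valence at least $3$;
    \item a geodesic between vertices of $X$ for each edge of $Y$, such that the ends at the $i$-th marked vertex lie in $\gamma_iZ_i$ and the ends at an unmarked vertex coincide.
  \end{itemize}
  The tree $Y$ has fewer than $2r$ edges. An unmarked vertex of valence $2$ can be suppressed without increasing the total length, so we allow such vertices when comparing networks. Choose a network of least total length. After replacing $R_i$ and $Z_i$ by $\gamma_iR_i\gamma_i^{-1}$ and $\gamma_iZ_i$, we may assume that every $\gamma_i = 1$.

  Suppose first that each edge is either \emph{short}, of length at most $t$, or \emph{long}, of length greater than $\Lambda(t)$. Here $\Lambda(t) > t$ is a computable function chosen below. A \emph{block} is a component of the forest obtained by deleting the long edges. If a block contains two marked vertices, then $d(Z_i, Z_j) \leq 2rt$ for some $i \neq j$. We assume that no block does, and prove (2).

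  If the block $y$ contains the $i$-th marked vertex, put $R_y = R_i$ and $Z_y = Z_i$. Otherwise let $R_y$ be trivial and let $Z_y$ be the point of $X$ at one of its vertices. We write $O(1)$ for a quantity bounded by a computable function of $r, \delta, \kappa, \nu, \lambda$ and $t$.

  Let $\sigma$ be the geodesic of a long edge, oriented away from the block $y$. Then
  \begin{equation}\label{eq:leaves}
    d(\sigma(s), Z_y) = s + O(1).
  \end{equation}
  Indeed, $\sigma(0)$ is within $2rt$ of $Z_y$. This proves \eqref{eq:leaves} for an unmarked block. For a marked block we also have $d(\sigma(s), Z_y) \geq s$, since otherwise attaching the edge directly to the marked vertex would shorten the network. Thus $\sigma(0)$ is an $O(1)$-projection to $Z_y$ of every point of $\sigma$.

  \emph{Claim.} Let $\sigma$ and $\sigma'$ be the geodesics of long edges leaving $y$, and let $h \in R_y$. Suppose the edges are distinct or $h \neq 1$. Then every geodesic from a point $x$ of $\sigma$ to a point $x'$ of $h\sigma'$ passes within $O(1)$ of $\sigma(0)$.

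  By the projection property we may assume that $d(\sigma(0), h\sigma'(0)) = O(1)$. The geodesics $\sigma$ and $h\sigma'$ then stay $O(1)$-close on an interval $[0, s]$, where $s = (x \mid x')_{\sigma(0)} - O(1)$. We must bound $s$.

  Suppose the edges are distinct. Translate $\sigma'$, and the part of the network behind it, by $h$. This conjugates some of the free factors by an element of another, so $R$ is still their free product. Now delete the initial segment of $h\sigma'$ of length $s$, and attach the rest at $\sigma(s)$. The total length drops by $s - O(1)$, so $s = O(1)$.

  Suppose the edges are equal. Then $h$ moves each point of $\sigma[0, s]$ by at most some $\e_0 = O(1)$, so $h^j$ moves it by at most $j\e_0$. By hyperbolicity, each point of $\sigma[0, s]$ farther than $j\e_0 + O(1)$ from the ends of this segment is within $O(1)$ of $h^j\sigma$, with a bound independent of $j$. Since $h^j$ preserves distance from $Z_y$, equation \eqref{eq:leaves} shows that $h^j$ moves such a point by at most some $\e = O(1)$, also independent of $j$. As $h \neq 1$, sharpness gives $s \leq \lambda(\e) + 2\nu(\e)\e_0 + O(1)$. This proves the claim.

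  Collapse the blocks of $Y$ and give them the groups $R_y$. The result is a tree of groups with trivial edge groups and fundamental group $R$. Its Bass--Serre tree has a translate of a set $Z_y$ at each vertex and a translate of a long geodesic on each edge. Consider a path without backtracking in this tree, with $m \geq 1$ edges. Let $x_1, \dots, x_m$ be the midpoints of its geodesics, and let $x_0$ and $x_{m+1}$ be any points of the sets at its two ends. By the claim and the projection property, geodesics from $x_i$ to $x_{i-1}$ and to $x_{i+1}$ pass within $O(1)$ of the two respective ends of the $i$-th geodesic. Hence
  \[
    (x_{i-1} \mid x_{i+1})_{x_i} = O(1), \qquad d(x_i, x_{i \pm 1}) \geq \Lambda(t)/2 - O(1).
  \]
  Choose $\Lambda(t)$ so that the local-to-global property applies. Then $x_0 \neq x_{m+1}$, and the sets in (2) are disjoint. An element of the kernel of $R \to Q$ preserves $Z_1$, so it lies in $R_1$ and is trivial.

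  Finally, put $t_0 = 0$ and $t_{j+1} = \Lambda(t_j)$. For some $j < 2r$, no edge has length in $(t_j, t_{j+1}]$. The argument above applies with $t = t_j$, so we may take $D = 2rt_{2r}$.
\end{proof}

\section{The JSJ decomposition}\label{sec:pieces}
In Sections \ref{sec:pieces}--\ref{sec:recognition}, except when deducing the results of the introduction, $M$ is as in Theorem \ref{thm:list} and $G = \pi_1(M)$ is non-abelian. Thus $\partial M$ is incompressible and $G$ is freely indecomposable.

By \eqref{eq:homology}, every closed surface in $M$ has even intersection number with every loop. Hence $M$ contains no Klein bottle, and the dual graph of its JSJ decomposition is a tree. Each JSJ piece is hyperbolic, or is Seifert fibred over an orientable hyperbolic orbifold with boundary. The fibres of adjacent Seifert pieces are not parallel. The decomposition is computable \cite{jaco-tollefson, friedl-wilton}. We use the following notation.
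\begin{itemize}
  \item A \emph{piece} $P$ is the fundamental group of a JSJ piece. A \emph{torus} $T$ is the fundamental group of a JSJ torus or of a boundary torus. Since the dual graph is a tree, we regard these as fixed subgroups of $G$, with $T \leq P$ when they are incident.
  \item $\TT$ is the Bass--Serre tree. Its vertices are the cosets $gP$ and $gT$, and $gT$ is joined to $gP$ when $T$ and $P$ are incident.
  \item $F = F_P$ is the centre of $P$. It is trivial if $P$ is hyperbolic, and is generated by the regular fibre otherwise. It lies in every torus incident to $P$.
  \item $Q = P/F$, and a bar denotes the image in $Q$. Thus $Q$ is a non-uniform Fuchsian or Kleinian lattice, and the groups $\bar T$ represent its cusps.
  \item $S_P$ is a finite symmetric generating set of $P$ containing $1$.
  \item $X = X_P$ is the Cayley graph of $Q$ with respect to $S_P$, together with a \emph{cone vertex} for each coset $a\bar T$, joined to every element of that coset. We identify the cone vertices with the neighbours of $P$ in $\TT$.
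  \item For a cone vertex $\xi = a\bar T$ and a vertex $x \neq \xi$, the set $\pi_\xi(x) \subseteq a\bar T$ consists of the neighbours of $\xi$ on geodesics from $\xi$ to $x$. Distances between such sets are measured in a fixed word metric on $\bar T$, transported to $a\bar T$.
\end{itemize}

A subgroup of a hyperbolic piece is a \emph{virtual fibre} if it is commensurable with the fibre group of a finite cover that fibres over the circle. We need the following known results.

\begin{proposition}\label{prop:known}
  Let $B$ be a finitely generated subgroup of a piece $P$.
  \begin{enumerate}
    \item Either $\bar B$ is geometrically finite, or $P$ is hyperbolic and $B$ is a virtual fibre \cite{agol, calegari-gabai, canary}.
    \item If $\bar B$ is geometrically finite, then it is a retract of a finite-index subgroup of $Q$ \cite{burns, cdw, wise}.
    \item Given $a \in P$ and a torus $T \leq P$, one can decide membership in $B$ and in $BaT$, and compute $B \cap aTa^{-1}$ \cite{friedl-wilton}.
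  \end{enumerate}
\end{proposition}
As in \cite{friedl-wilton}, we can search in parallel for a virtual retraction and for a virtual fibration. This decides which case holds in (1), and yields a finite presentation of $B$. It also decides whether $\bar B$ has finite index: a retract of a finite-index subgroup $Q_0$ has finite index only if it equals $Q_0$.

\begin{definition}
  The subgroup $B$ is \emph{large} if $\bar B$ has finite index in $Q$ or $B$ is a virtual fibre. Otherwise $B$ is \emph{sparse}; in this case $\bar B$ is geometrically finite of infinite covolume.
\end{definition}

\begin{lemma}\label{lem:large}
  Let $B \leq P$ be large and generated by conjugates of subgroups of tori. Then the normaliser of $B$ has finite index in $P$. For each torus $T \leq P$, the set $B \backslash P / T$ is finite, and one can compute representatives for it.
\end{lemma}
\begin{proof}
  If $\bar B$ has finite index, then $BF$ has finite index and normalises $B$. The result follows since $F \leq T$.

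  Suppose $B$ is a virtual fibre. Its commensurator $N$ in $P$ has finite index. The fibre group has finitely many conjugates under $N$. Passing to a characteristic subgroup of their intersection, we find a free group $\Sigma$ which has finite index in $B$ and is normal in $N$. The quotient $N/\Sigma$ is infinite and virtually cyclic. For every conjugate $T'$ of a torus in $P$, the group $T' \cap N \cong \Z^2$ has infinite image in $N/\Sigma$.

  Let $E \leq N/\Sigma$ be the subgroup fixing both ends. It maps onto $\Z$ with finite kernel, and it contains every element that commutes with an element of infinite order. By hypothesis, $B/\Sigma$ is generated by such elements. So the finite group $B/\Sigma$ lies in this kernel, and has finitely many conjugates. Hence the normaliser $N'$ of $B$ has finite index.

  For each $a \in P$ the subgroup $B(aTa^{-1} \cap N')$ has finite index, so $B \backslash P / T$ is finite. The same holds with $N'$ replaced by any finite-index subgroup that contains and normalises $B$. We can find one by search, and then obtain representatives by coset enumeration.
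\end{proof}

The next proposition collects standard properties of coned-off graphs. We indicate why the constants are computable.

\begin{proposition}\label{prop:coned}
  The following hold, with constants computable from the given data.
  \begin{enumerate}
    \item $X$ is hyperbolic, and the action of $Q$ on $X$ is sharp.
    \item There is a constant $\Theta$ such that, if some geodesic from $x$ to $y$ avoids a cone vertex $\xi$, then $\pi_\xi(x) \cup \pi_\xi(y)$ has diameter at most $\Theta$.
    \item Let $W \leq Q$ be geometrically finite, let $Z$ be a union of finitely many $W$-orbits of vertices, and let $\xi = a\bar T$ be a cone vertex. There is a constant $\kappa$ such that $Z$ is $\kappa$-quasiconvex and $\pi_\xi(Z \smallsetminus \{\xi\})$ lies within $\kappa$ of $(W \cap \Stab(\xi))a$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The group $Q$ is hyperbolic relative to its cusp subgroups \cite{farb}, and a linear relative isoperimetric constant is computable \cite{dahmani}. Hyperbolicity of $X$, the bounded coset penetration property (2), and acylindricity of the action follow from this constant by explicit estimates \cite{osin-memoir, osin-acyl}. Acylindricity shows that an element $h$ as in the definition of sharpness has finite order. If $h \neq 1$, then $Q$ is a free product of cyclic groups, and a geodesic from $x$ to $hx$ passes uniformly close to the coset of a finite factor that $h$ preserves. So $h$ cannot move two distant points by a small amount. This gives (1).

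  For (3), enlarge $Z$ so that it contains $a$ and a neighbour of each of its cone vertices. A virtual retraction bounds the distortion of $W$. Hence any two group elements in $Z$ are joined by a quasigeodesic of the Cayley graph that stays near $W$, with computable constants. Such a quasigeodesic passes within bounded word distance of every group element on a geodesic of $X$ with the same ends \cite{drutu-sapir}. This bound is effective: it is the Morse lemma for hyperbolic space with horoballs removed, and follows from the exponential contraction of the projection onto the union of a geodesic and the horoballs it meets. We can therefore compute a finite set $S \subset Q$ such that all these group elements lie in $WS$. This bounds the quasiconvexity constant.

  Let $x \in Z$ be a group element. By (2), either $\pi_\xi(x)$ is within $\Theta$ of $a$, or the geodesics from $x$ to $a$ pass through $\xi$. In the second case $\pi_\xi(x) \subseteq WS \cap a\bar T$. For $s \in S$, the set $Ws \cap a\bar T$ is empty or is a coset of $W \cap \Stab(\xi)$, which we can compute by Proposition \ref{prop:known}. For a cone vertex of $Z$ other than $\xi$, apply (2) to an edge joining it to a group element of $Z$.
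\end{proof}

\begin{lemma}\label{lem:chain}
  Let $\xi_0, \dots, \xi_m$ be vertices of $X$, with $m \geq 1$ and consecutive ones distinct. Suppose that, for $0 < i < m$, the vertex $\xi_i$ is a cone vertex and $\pi_{\xi_i}(\xi_{i-1})$ is at distance greater than $\Theta$ from $\pi_{\xi_i}(\xi_{i+1})$. Then every geodesic from $\xi_0$ to $\xi_m$ passes through $\xi_1, \dots, \xi_{m-1}$ in order. In particular, $\xi_0 \neq \xi_m$.
\end{lemma}
\begin{proof}
  Suppose the statement holds for $\xi_0, \dots, \xi_i$. Then $\pi_{\xi_i}(\xi_0) = \pi_{\xi_i}(\xi_{i-1})$. By Proposition \ref{prop:coned} (2), every geodesic from $\xi_0$ to $\xi_{i+1}$ passes through $\xi_i$. The result follows by induction.
\end{proof}

\begin{lemma}\label{lem:tree}
  A path of length $5$ in $\TT$ has trivial pointwise stabiliser, and the action of $G$ on $\TT$ is sharp.
\end{lemma}
\begin{proof}
  An element that fixes two neighbours of $P$ lies in $F_P$, and the centres of adjacent pieces intersect trivially. This proves the first statement. For the second, take $\nu(\e) = \e + 1$ and $\lambda(\e) = \e + 5$. The first choice forces $h$ to be elliptic, and the second forces it to fix a path of length $5$.
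\end{proof}

\section{Folding}\label{sec:folding}
\begin{definition}
  A \emph{state} $\B$ is a finite forest with the following data.
  \begin{itemize}
    \item Each vertex is a \emph{piece vertex} or a \emph{torus vertex}. A piece vertex $u$ has a piece $P_u$, its \emph{type}, and a subgroup $B_u \leq P_u$ generated by finitely many conjugates of subgroups of tori. A torus vertex $\tau$ has a torus $T_\tau$ as its type, and a subgroup $B_\tau \leq T_\tau$.
    \item Each edge is a \emph{boundary edge} or an \emph{interior edge}. A boundary edge $e$ joins a piece vertex $u$ to a torus vertex of incident type, and has a label $a_e \in P_u$. An interior edge joins two piece vertices of the same type.
  \end{itemize}
  The group $\Gamma(\B)$ is the free product of the vertex groups, with the following identifications. For a boundary edge $e$ from $u$ to $\tau$, we identify $x \in B_\tau$ with $a_exa_e^{-1}$ whenever the latter lies in $B_u$. For an interior edge from $u$ to $u'$, we identify the two copies of $F \cap B_u \cap B_{u'}$.
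\end{definition}

\begin{definition}
  A \emph{placement} of $\B$ assigns an element $g_v \in G$ to each vertex $v$, so that $g_\tau \in g_ua_eT_\tau$ for each boundary edge $e$ from $u$ to $\tau$, and $g_{u'} \in g_uP_u$ for each interior edge from $u$ to $u'$. It defines a homomorphism
  \[
    \phi \colon \Gamma(\B) \to G, \qquad \phi(x) = g_vxg_v^{-1} \quad (x \in B_v).
  \]
  The \emph{image} of the placement is the image of $\phi$.
\end{definition}
Every state has a placement, since it is a forest. The \emph{initial state} $\B_0$ consists of $k$ isolated torus vertices with groups $H_1, \dots, H_k$. The images of its placements are exactly the $\HH$-subgroups.

We often change a placement as follows. Let $e$ be an edge at $v$, and let $x \in B_v$. To \emph{turn the branch at $e$ by $x$} is to multiply $g_{v'}$ on the left by $\phi(x)$, for every vertex $v'$ that $e$ separates from $v$. This preserves the image. The result is again a placement, provided that we replace $a_e$ by $xa_e$ when $v$ is a piece vertex and $e$ is a boundary edge.

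\subsection{Moves}
The first two moves do not depend on a placement.
\begin{description}
  \item[Transfer] For a boundary edge $e$ from $u$ to $\tau$, add $T_\tau \cap a_e^{-1}B_ua_e$ to $B_\tau$, and add $a_eB_\tau a_e^{-1}$ to $B_u$. For an interior edge from $u$ to $u'$, add $F \cap B_u$ to $B_{u'}$.
  \item[Fold] Let $e \neq e'$ join $u$ to torus vertices $\tau$ and $\tau'$ of the same type $T$, and suppose $a_{e'} \in B_ua_eT$. Delete $e'$, and identify $\tau$ and $\tau'$ to a vertex with group $B_\tau B_{\tau'}$.
\end{description}
A state is \emph{reduced} if no transfer changes it and no fold applies.

\begin{lemma}\label{lem:reduce}
  From a state $\B$ one can compute a reduced state $\red(\B)$ by transfers and folds. Every placement of $\B$ has the same image as some placement of $\red(\B)$.
\end{lemma}
\begin{proof}
  The moves are computable by Proposition \ref{prop:known}. A fold removes an edge. Between folds, the groups $B_\tau$ and $F \cap B_u$ ascend inside finitely generated abelian groups. Once these are constant, the transfer along each edge adds a fixed subgroup. So the process stops.

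  A transfer preserves placements and their images. Before a fold, write $a_{e'} \in xa_eT$ with $x \in B_u$, and turn the branch at $e'$ by $x^{-1}$. Then $g_{\tau'}T = g_\tau T$. Since $T$ is abelian, only the coset $g_\tau T$ matters, so the placement descends.
\end{proof}

In a reduced state, each boundary edge $e$ from $u$ to $\tau$ satisfies
\begin{equation}\label{eq:reduced}
  B_u \cap a_eT_\tau a_e^{-1} = a_eB_\tau a_e^{-1}.
\end{equation}
A \emph{pair} at $\tau$ consists of two edges $e \neq e'$ joining $\tau$ to piece vertices $u$ and $u'$ of the same type. Consider the equivalence relation on piece vertices generated by pairs and interior edges. A \emph{region} is the subtree spanned by an equivalence class and the torus vertices adjacent to it. A \emph{cluster} is a component of a region with its interior edges deleted. In a reduced state, all vertex groups of a region have the same intersection $F_0$ with $F$. Thus $F_0$ is central in the group of the region, and
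\begin{equation}\label{eq:region}
  \Gamma(\rg)/F_0 = \Gamma(\cl_1)/F_0 * \dots * \Gamma(\cl_r)/F_0,
\end{equation}
where $\cl_1, \dots, \cl_r$ are the clusters of the region $\rg$.

The remaining moves apply to reduced states, and involve choices.
\begin{description}
  \item[Merge] Choose a pair $e, e'$ at $\tau$ and an element $b \in T_\tau$. Put $c = a_eba_{e'}^{-1}$. Multiply the labels at $u'$ on the left by $c$, delete $e'$, and identify $u$ and $u'$ to a vertex with group $\gen{B_u, cB_{u'}c^{-1}}$.
  \item[Exchange] Delete an interior edge of a region of type $P$. Choose a piece vertex in each of the two resulting parts of the region, and join them by a new path of labelled boundary edges. The new piece vertices have type $P$, and all new vertices have group $F_0$.
  \item[Join] Connect vertices in two different components by a new path. Its new vertices have trivial groups, and its boundary edges have label $1$.
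\end{description}

\begin{lemma}\label{lem:sound}
  If $\B$ is obtained from $\B_0$ by moves, then the image of every placement of $\B$ is an $\HH$-subgroup. The conjugating elements are computable from the moves and the placement.
\end{lemma}
\begin{proof}
  Each move induces an epimorphism from the group of the old state to that of the new. For a transfer or a join, use the inclusions of the vertex groups. The same works for an exchange, since all copies of $F_0$ in the region remain identified. For a fold with $a_{e'} \in xa_eT$, conjugate the vertex groups behind $e'$ by $x$. For a merge, conjugate $B_{u'}$ by $c$. In each case the defining relations are preserved, because tori are abelian and $F$ is central in its piece.

  These maps send each torus vertex group into a torus vertex group of the same type, by the inclusion followed by a conjugation. Their composite with $\phi$ therefore maps $H_1 * \dots * H_k$ onto the image of the placement, and restricts to a conjugation on each $H_i$.
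\end{proof}

Given a placement, the \emph{twist} of a pair $e, e'$ at $\tau$ is the element $b = a_e^{-1}g_u^{-1}g_{u'}a_{e'}$ of $T_\tau$. Since $g_{u'} = g_ua_eba_{e'}^{-1}$, the placement descends through the merge with parameter $b$, and its image is unchanged.

\begin{lemma}\label{lem:twist}
  Let $e, e'$ be a pair at $\tau$. Without changing the image of a placement, we can multiply the twist by any element of $B_\tau F$. If $B_u$ is large, then the same holds for the elements of a computable finite-index subgroup $T_e \leq T_\tau$, which is independent of the placement.
\end{lemma}
\begin{proof}
  For an element of $B_\tau$, turn the branch at $e'$. For an element of $F$, multiply $g_{u'}$ by it on the right.

  Suppose $B_u$ is large. Consider the elements $t \in T_\tau$ such that $p = a_eta_e^{-1}$ normalises $B_u$ and fixes each double coset in $B_u \backslash P_u / T$, for every torus $T \leq P_u$. By Lemma \ref{lem:large} they form a subgroup of finite index. We find a finite-index subgroup $T_e$ of it by testing powers of a basis of $T_\tau$.

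  Let $t \in T_e$. For each boundary edge $f \neq e$ at $u$, leading to a vertex of type $T$, write $pa_f \in x_fa_fT$ with $x_f \in B_u$. Turn the branch at $f$ by $x_f$, and replace $g_u$ by $g_up$. With the original labels, this is a placement with the same image, and its twist is $t^{-1}b$.
\end{proof}

\subsection{Children}
We now select finitely many moves. Let $\B$ be reduced. We call a piece vertex $u$ large or sparse according as $B_u$ is. Let $Z_u \subseteq X$ be the union of the $\bar B_u$-orbits of $1$ and of the cone vertices $a_e\bar T_\tau$, for the boundary edges $e$ from $u$ to torus vertices $\tau$. By Proposition \ref{prop:coned} and \eqref{eq:reduced}, we can compute $\kappa$ such that, for every sparse $u$:
\begin{itemize}
  \item $Z_u$ is $\kappa$-quasiconvex and lies within $\kappa$ of $\bar B_u$;
  \item for each such cone vertex $\xi = a_e\bar T_\tau$, the set $\pi_\xi(Z_u \smallsetminus \{\xi\})$ lies within $\kappa$ of $a_e\bar B_\tau$.
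\end{itemize}
Compute $D \geq 2$ for which Proposition \ref{prop:nielsen} holds in $\TT$ and in every $X_P$, with this $\kappa$ and with $r$ at most the number of vertices of $\B$.

\begin{definition}\label{def:children}
  The \emph{children} of $\B$ are the states obtained by the following moves.
  \begin{enumerate}[label=\textup{C\arabic*.}]
    \item For each pair $e, e'$ at a vertex $\tau$, the merges with $b$ in the following finite set. If one of the two piece vertices is large, say $u$, take coset representatives for $T_e$ in $T_\tau$. Otherwise, if $B_\tau F$ has finite index in $T_\tau$, take coset representatives for it. In the remaining case, take lifts of the elements of $\bar T_\tau$ of length at most $2\kappa + \Theta$.
    \item For each interior edge from a large vertex $u$ to a vertex $u'$, the following exchanges. Fix a torus $T \leq P_u$. Replace the edge by a path $u, \tau, u'$ with $\tau$ of type $T$ and labels $a, 1$, where $a$ runs over representatives for $B_u \backslash P_u / T$.
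    \item All exchanges whose new path has labels in $S_P$ and at most $D + 2\kappa$ torus vertices.
    \item All joins whose new path has at most $2D + 2$ edges.
  \end{enumerate}
  A placement of $\B$ is \emph{terminal} if no placement of a child has the same image.
\end{definition}

We show that terminal placements are injective, working first in clusters, then in regions, and then in components. When studying one cluster or region of type $P$, we translate the placement so that the elements $g_v$ at its vertices lie in $P$.

\begin{definition}
  A placement \emph{separates} a cluster or region $\rg$ if $\Gamma(\rg)/F_0 \to Q$ is injective, and so is the map
  \[
    \bigsqcup_{\tau \in \rg} \Gamma(\rg)/B_\tau \longrightarrow \{\text{cone vertices of } X\}, \qquad \gamma B_\tau \longmapsto \phi(\gamma)g_\tau T_\tau.
  \]
  It is \emph{spread} on a cluster of sparse vertices if the twist $b$ of each pair in the cluster satisfies $d(\bar b, \bar B_\tau) > 2\kappa + \Theta$ in $\bar T_\tau$.
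\end{definition}
A cluster with one piece vertex is always separated, by \eqref{eq:reduced} and the absence of folds.

\begin{lemma}\label{lem:cluster}
  A placement which is spread on a cluster $\cl$ separates it. Moreover, the set
  \[
    Z_\cl = \bigcup_{u \in \cl} \phi(\Gamma(\cl))\, g_uZ_u
  \]
  is $\kappa$-quasiconvex in $X$.
\end{lemma}
\begin{proof}
  In the Bass--Serre tree of $\cl$, each torus vertex determines a cone vertex of $X$, and each piece vertex $\gamma B_u$ determines the set $\phi(\gamma)g_uZ_u$. Distinct neighbours of a piece vertex determine distinct cone vertices in this set, since $\B$ is reduced.

  By \eqref{eq:reduced}, the edge groups at $\tau$ equal $B_\tau$. So two distinct edges at a torus vertex of the Bass--Serre tree project to a pair $e, e'$. Up to translation, the corresponding cone vertex is $\xi = g_ua_e\bar T_\tau$, and the two adjacent sets are $g_uZ_u$ and $g_{u'}Z_{u'}$. After removing $\xi$, their images under $\pi_\xi$ lie within $\kappa$ of $g_ua_e\bar B_\tau$ and of $g_ua_eb\bar B_\tau$ respectively. They are therefore more than $\Theta$ apart.

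  Thus Lemma \ref{lem:chain} applies to the cone vertices along any path without backtracking, and distinct torus vertices determine distinct cone vertices. An element of the kernel of $\Gamma(\cl) \to Q$ consequently lies in a vertex group, and hence in $F_0$.

  Given $x, y \in Z_\cl$, take a shortest path in the Bass--Serre tree between piece vertices whose sets contain $x$ and $y$. By Lemma \ref{lem:chain}, every geodesic from $x$ to $y$ passes through the cone vertices along this path. It is thus a concatenation of geodesics, each with both ends in a single set $\phi(\gamma)g_uZ_u$.
\end{proof}

For a vertex $v$ of $\B$, write $[v]$ for the vertex $g_vP_v$ or $g_vT_v$ of $\TT$.

\begin{lemma}\label{lem:component}
  Suppose a placement separates every region of a component $\cp$ of $\B$. Then $\phi$ is injective on $\Gamma(\cp)$, and the vertices $\phi(\gamma)[v]$, for $\gamma \in \Gamma(\cp)$ and $v \in \cp$, form a subtree $Z_\cp$ of $\TT$. The orbits of $\Gamma(\cp)$ on its vertices correspond to the regions and torus vertices of $\cp$, with stabilisers $\Gamma(\rg)$ and $B_\tau$.
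\end{lemma}
\begin{proof}
  Regard $\Gamma(\cp)$ as a tree product of the groups $\Gamma(\rg)$ and $B_\tau$, with edge group $B_\tau$ whenever $\tau \in \rg$. Its Bass--Serre tree maps equivariantly onto $Z_\cp$. At a region vertex this map is locally injective by separation. A torus vertex has at most two neighbours, and they have different types, so the map is locally injective there too. Hence it is an embedding. The kernel of $\phi$ on $\Gamma(\cp)$ then lies in a vertex group, where $\phi$ is injective.
\end{proof}

\begin{proposition}\label{prop:terminal}
  Suppose a reduced state $\B$ has a terminal placement. Then the following hold for this placement.
  \begin{enumerate}
    \item In a region with more than one piece vertex, all piece vertices are sparse. For each pair at a vertex $\tau$, the group $B_\tau F$ has infinite index in $T_\tau$.
    \item Every region is separated. If a region has several clusters, then the sets $Z_\cl$ satisfy Proposition \ref{prop:nielsen} \textup{(2)}.
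    \item If $\B$ has several components, then the trees $Z_\cp$ satisfy Proposition \ref{prop:nielsen} \textup{(2)}, and are at distance greater than $2$ from each other.
    \item $\phi \colon \Gamma(\B) \to G$ is injective.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) By Lemma \ref{lem:twist} and C1, every pair has two sparse vertices, the group $B_\tau F$ has infinite index, and the twist satisfies $d(\bar b, \bar B_\tau) > 2\kappa + \Theta$. Suppose an interior edge joins a large vertex $u$ to $u'$. Write $g_u^{-1}g_{u'} = xat$, with $x \in B_u$, $t \in T$ and $a$ as in C2. Turn the branch at this edge by $x^{-1}$, and put $g_\tau = g_ua$. This is a placement of a child with the same image, a contradiction.

  (2) By the proof of (1) and Lemma \ref{lem:cluster}, every cluster is separated. Suppose a region $\rg$ has clusters $\cl_1, \dots, \cl_r$ with $r \geq 2$. Apply Proposition \ref{prop:nielsen} to \eqref{eq:region} and the sets $Z_{\cl_i}$. Its second alternative shows that $\rg$ is separated. We rule out the first.

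  Lift the elements $\gamma_i$ to $\Gamma(\rg)$. Deleting the interior edges of $\rg$ cuts its component of $\B$ into $r$ parts, one containing each $\cl_i$. On the $i$-th part, multiply the elements $g_v$ on the left by $\phi(\gamma_i)$. This gives a placement. The vertex groups of $\rg$ generate the same subgroup as before, and this subgroup contains each $\phi(\gamma_i)$, so the image is unchanged. We may also multiply $\gamma_i$ on the right by any element of $\Gamma(\cl_i)$. We can therefore arrange that
  \[
    d(\bar g_u, \bar g_{u'}) \leq D + 2\kappa
  \]
  in $X$, for piece vertices $u$ and $u'$ in different clusters. Hence $g_u^{-1}g_{u'} = s_1t_1 \cdots s_mt_m$, where $1 \leq m \leq D + 2\kappa$, each $s_j \in S_P$, and each $t_j$ lies in a torus. Delete an interior edge between $u$ and $u'$, and join them by a path of boundary edges with labels $s_1, 1, \dots, s_m, 1$. The placement extends over this path, with the same image. This contradicts C3.

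  (3) By Lemma \ref{lem:component}, we may apply Proposition \ref{prop:nielsen} to the groups $\Gamma(\cp)$ and the trees $Z_\cp$. Suppose its first alternative holds. As in (2), we can translate the placements of the components, keeping the image, so that $d([v], [v']) \leq D$ for vertices $v$ and $v'$ in different components. Follow the geodesic from $[v]$ to $[v']$, using a boundary edge with label $1$ for each of its edges and an interior edge at each of its piece vertices. If $[v] = [v']$ is a torus vertex, use two boundary edges instead. This gives a join with at most $2D + 2$ edges over which the placement extends, contradicting C4. So the second alternative holds. The first alternative fails also for $\gamma_i = 1$, which gives the bound on distances.

  (4) This follows from (3) and Lemma \ref{lem:component}.
\end{proof}

Algorithm \ref{alg:states} explores the children of the initial state repeatedly.

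\begin{algorithm}[ht]
  \DontPrintSemicolon
  \KwData{The manifold $M$ and the list $\HH$}
  \KwOut{A finite list $\LL$ of reduced states, such that the image of every placement of a state in $\LL$ is an $\HH$-subgroup, and every $\HH$-subgroup is the image of a terminal placement of a state in $\LL$}
  $\LL \gets \varnothing$\;
  $\mathcal{S} \gets \{\B_0\}$\;
  \While{$\mathcal{S} \neq \varnothing$}{
    remove a state $\B$ from $\mathcal{S}$\;
    $\B \gets \red(\B)$\;
    append $\B$ to $\LL$\;
    add the children of $\B$ to $\mathcal{S}$\;
  }
  \Return{$\LL$}\;
  \caption{List states for all $\HH$-subgroups}
  \label{alg:states}
\end{algorithm}

\begin{proof}[Proof of correctness of Algorithm \emph{\ref{alg:states}}]
  Define the complexity of a state to be the triple
  \[
    (\text{number of components},\ \text{number of interior edges},\ \text{number of boundary edges}),
  \]
  ordered lexicographically. A transfer preserves it, and every other move lowers it. Each reduced state has finitely many children, so the algorithm stops by K\"onig's lemma.

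  The first property of $\LL$ is Lemma \ref{lem:sound}. Let $H$ be an $\HH$-subgroup. By Lemma \ref{lem:reduce}, it is the image of a placement of $\red(\B_0)$. Among the states in $\LL$ that have a placement with image $H$, choose one of least complexity. That placement is terminal, again by Lemma \ref{lem:reduce}.
\end{proof}

\section{The generation problem}\label{sec:generation}
In this section we show that generation can be read off from the list $\LL$.

\begin{definition}
  A state is \emph{full} if it is connected, has exactly one piece vertex of each type, and satisfies $B_u = P_u$ at every piece vertex.
\end{definition}

\begin{proposition}\label{prop:full}
  Every placement of a full state has image $G$. Conversely, if a reduced state has a terminal placement with image $G$, then it is full.
\end{proposition}
\begin{proof}
  Let $H$ be the image of a placement of a full state. After conjugating, we may assume that $g_u = 1$ for some piece vertex. If $g_u \in HP_u$, then $P_u \leq H$ and $g_u \in H$. A piece vertex $u'$ at distance $2$ from $u$ satisfies $g_{u'} \in g_uP_uP_{u'} \subseteq HP_{u'}$. By induction $H$ contains every piece, so $H = G$.

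  Now suppose a terminal placement of $\B$ has image $G$. By Proposition \ref{prop:terminal}, $\phi$ is an isomorphism. If $\B$ had several components, then the disjointness in part (3) of that proposition would put the $G$-stabiliser of each vertex of $Z_\cp$ inside $\phi(\Gamma(\cp))$. Every $\Gamma(\cp)$ would then be non-trivial. Since $G$ is freely indecomposable, $\B$ is connected.

  Thus Lemma \ref{lem:component} gives a $G$-invariant subtree of $\TT$. It contains every vertex $P$, since this is the only vertex fixed by the group $P$. By the same lemma, $\B$ has exactly one region $\rg$ of each type, $\Gamma(\rg)$ maps onto a conjugate of that piece, and $B_\tau = T_\tau$ for every $\tau$. By Proposition \ref{prop:terminal} (1), there are no pairs.

  Each set $Z_\cl$ contains an element of $Q$, and $\Gamma(\rg)$ acts transitively on $Q$. By Proposition \ref{prop:terminal} (2), each region therefore has only one cluster. So it has only one piece vertex $u$, and $B_u = \Gamma(\rg) = P_u$.
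\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generation}]
  If \eqref{eq:homology} fails, then $\pi_1(M)$ is not generated by conjugates of peripheral elements, and the answer is no. If $\pi_1(M)$ is abelian, then the problem is one of linear algebra. Both conditions are decidable.

  Otherwise, run Algorithm \ref{alg:states}. By Proposition \ref{prop:full}, $G$ is an $\HH$-subgroup if and only if $\LL$ contains a full state. This is decidable by Proposition \ref{prop:known} (3). If there is a full state, then any placement of it yields the conjugating elements, by Lemma \ref{lem:sound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
  If $L$ is the split union of $L_1$ and $L_2$, then its group is the free product of theirs. The retraction onto either factor kills the meridians of the other link, so $w(L) = w(L_1) + w(L_2)$. Splitting spheres can be found algorithmically \cite{jaco-tollefson}, so we may assume that the exterior of $L$ is irreducible.

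  Fix a meridian of each component. For $k = 1, 2, \dots$, apply Theorem \ref{thm:generation} to each of the finitely many lists of $k$ cyclic groups generated by these meridians, with repetition allowed. The Wirtinger presentation shows that some $k$ succeeds, and the least such $k$ is $w(L)$.
\end{proof}

\section{The recognition problem}\label{sec:recognition}
By Proposition \ref{prop:terminal}, every $\HH$-subgroup is isomorphic to $\Gamma(\B)$ for some $\B \in \LL$. In this section we discard states from $\LL$ so that all the remaining groups do occur.

\begin{definition}
  A component of a reduced state is \emph{filling} if $M$ has only one JSJ piece, or if the following hold.
  \begin{itemize}
    \item The component has a piece vertex, and all its piece vertices are large.
    \item Let $u$ be one of them, and let $T \leq P_u$ be a JSJ torus. Then every double coset in $B_u \backslash P_u / T$ contains the label of an edge from $u$ to a vertex of type $T$ which has neighbours of two different types.
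  \end{itemize}
  A reduced state is \emph{open} if it satisfies the conclusion of Proposition \ref{prop:terminal} (1), and either it is connected or none of its components is filling.
\end{definition}
These conditions are decidable by Proposition \ref{prop:known} and Lemma \ref{lem:large}.

\begin{lemma}\label{lem:open}
  A reduced state with a terminal placement is open.
\end{lemma}
\begin{proof}
  Suppose a component $\cp$ is filling. If $M$ has one piece, then $\TT$ has diameter $2$. Otherwise, whenever $Z_\cp$ contains a piece vertex of $\TT$, it contains all piece vertices at distance $2$ from it. In either case every vertex of $\TT$ is within $2$ of $Z_\cp$. The result follows from Proposition \ref{prop:terminal}.
\end{proof}

\begin{lemma}\label{lem:room}
  Let $\cl$ be a cluster of sparse vertices in a reduced state, such that $B_\tau F$ has infinite index in $T_\tau$ for each pair in $\cl$. Then $\cl$ has a spread placement. For such a placement, $X$ has cone vertices of every type arbitrarily far from $Z_\cl$.
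\end{lemma}
\begin{proof}
  Since $\cl$ is a tree, we may choose the elements $g_\tau^{-1}g_ua_e \in T_\tau$ independently for its edges. At each vertex $\tau$ that has a pair, choose them far apart modulo $B_\tau F$. The resulting placement is spread.

  We claim that there is a cone vertex $\xi$ such that $\pi_\xi(Z_\cl \smallsetminus \{\xi\})$ lies within a bounded distance of a coset of an infinite-index subgroup of the cusp group. If $\cl$ has a pair at $\tau$, take $\xi = g_\tau T_\tau$; the claim follows from the proof of Lemma \ref{lem:cluster}. Otherwise $\cl$ has one piece vertex. Its group is sparse, so some parabolic point of $Q$ lies outside its limit set. Take the corresponding cone vertex, and apply Proposition \ref{prop:coned} (3).

  Let $x$ be a cone vertex of a given type, far from $\xi$. Translate it by $\Stab(\xi)$ so that $\pi_\xi(x)$ is more than $\Theta$ from $\pi_\xi(Z_\cl \smallsetminus \{\xi\})$. Then every geodesic from $x$ to $Z_\cl$ passes through $\xi$, so $d(x, Z_\cl) \geq d(x, \xi)$.
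\end{proof}

\begin{proposition}\label{prop:realise}
  Every open state has a placement for which $\phi$ is injective.
\end{proposition}
\begin{proof}
  We first separate each region $\rg$. If $\rg$ has a large vertex, then it has only one piece vertex, and there is nothing to do. Otherwise, give its clusters $\cl_1, \dots, \cl_r$ spread placements in $P$, and let $W_i \leq P$ be their images.

  Suppose $r \geq 2$. Fix a torus $T \leq P$. By Lemma \ref{lem:room}, there is a cone vertex $\xi_i = c_i\bar T$ at distance greater than $\kappa$ from $Z_{\cl_i}$. Geodesics between points of $Z_{\cl_i}$ avoid $\xi_i$, so $\pi_{\xi_i}(Z_{\cl_i})$ is finite. This set is invariant under $\bar W_i \cap \Stab(\xi_i)$, which is therefore trivial. In particular, $W_i$ is sparse.

  Form an auxiliary state by collapsing the piece vertices of each $\cl_i$ to a single vertex with group $W_i$. Join this vertex to each torus vertex $\tau$ of $\cl_i$ by one edge with label $g_\tau$. Join it also, with label $c_i$, to a common new torus vertex of type $T$ with group $F_0$. The auxiliary state is reduced, since each $\cl_i$ is separated and $\xi_i \notin Z_{\cl_i}$. It is a single cluster with group $\Gamma(\rg)$, and Lemma \ref{lem:room} applies to it. A spread placement of it, with its own constant $\kappa$, translates the placements of the $\cl_i$ to a placement that separates $\rg$.

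  For every $r \geq 1$, Lemma \ref{lem:room} also shows that the torus vertices of $\rg$, and their translates under $\Gamma(\rg)$, miss some cone vertex of each type.

  Each component $\cp$ is a tree, so the placements of its regions can be translated to agree at common torus vertices. By Lemma \ref{lem:component}, $\phi$ is then injective on $\Gamma(\cp)$. This completes the proof for a connected state.

  Suppose the components are $\cp_1, \dots, \cp_m$, with $m \geq 2$. None is filling, so $M$ has several pieces. Moreover, each $Z_{\cp_i}$ misses a piece vertex of $\TT$. If $\cp_i$ has a sparse vertex, this follows from the observation on cone vertices above; otherwise it follows from the definition of filling.

  Let $\TT'$ be $\TT$ with its leaves, the boundary torus vertices, removed. Choose an edge $e_i$ of $\TT'$ at distance at least $5$ from $Z_{\cp_i}$. Let $V_i$ be the side of $e_i$ in $\TT$ containing $Z_{\cp_i}$, and let $U_i$ be the other side. By Lemma \ref{lem:tree}, no non-trivial element of $\phi(\Gamma(\cp_i))$ fixes $e_i$. Such an element therefore maps $U_i$ into $V_i$.

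  Every piece vertex of $\TT'$ has infinitely many edges of each incident type. So each branch of $\TT'$ at a fixed piece vertex $o$ contains a translate of $e_i$ with $o$ on the corresponding translate of $U_i$. Translating the placements of the components, we can make the $V_i$ pairwise disjoint and disjoint from $o$. By the ping-pong lemma, the groups $\phi(\Gamma(\cp_i))$ generate their free product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
  If $\pi_1(M)$ is abelian, then there is only one $\HH$-subgroup. Otherwise, run Algorithm \ref{alg:states}, and output a presentation of $\Gamma(\B)$ for each open state $\B \in \LL$. These presentations are computable from those of the vertex groups. Every $\HH$-subgroup is isomorphic to one of these groups, by Proposition \ref{prop:terminal} and Lemma \ref{lem:open}. Each of these groups is isomorphic to an $\HH$-subgroup, by Proposition \ref{prop:realise} and Lemma \ref{lem:sound}.
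\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:applications}]
  (1) Apply Theorem \ref{thm:list} to each list of $k$ cyclic meridional groups. The resulting groups are finitely presented $3$-manifold groups, so their word problem is uniformly solvable \cite{friedl-wilton}. Given a finite presentation and a solution to its word problem, one can decide whether the group is free \cite{groves-wilton}.

  (2) The bridge number of a hyperbolic knot is computable \cite{coward}. Now apply Theorem \ref{thm:rank}, and part (1) with $k = b(K) - 1$.

  (3) The group of $p^{-1}(L)$ is a subgroup of the group of $L$. Its meridians are conjugates of powers $\mu^j$ of meridians of $L$, with $1 \leq j \leq m$. By Theorem \ref{thm:list}, the subgroups generated by at most $k$ such elements fall into finitely many isomorphism classes. By Mostow--Prasad rigidity, the complement of $p^{-1}(L)$ has one of finitely many volumes. This volume is $\deg(p)$ times that of the complement of $L$.
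\end{proof}

\section{Scope and performance}
Theorem \ref{thm:list} needs the conjugacy classes of the generators to be prescribed. Let $L$ be the closure of a pseudo-Anosov braid on $n$ strands together with its axis. Its group is $\Sigma \rtimes \gen{t}$, where $\Sigma$ is freely generated by $n$ meridians and $t$ is a meridian of the axis. The subgroups $\gen{\Sigma, t^j}$, for $j \geq 1$, are each generated by $n + 1$ peripheral elements. They have different covolumes, so they are pairwise non-isomorphic. The same example shows that the bound on local degrees in Corollary \ref{cor:applications} (3) is necessary.

Algorithm \ref{alg:states} has not been implemented. Its termination rests on K\"onig's lemma, and we have no useful bound on its running time. Finally, our results decide the question of Cappell and Shaneson for one hyperbolic knot at a time; they do not settle it in general.

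\end{document}
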